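\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\LX{\mathfrak L(X)}
\def\TT{\mathbb T}
\def\NN{\mathbb N}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\KK{\mathcal K}
\def\UU{\mathcal U}
\def\veps{\varepsilon}
\def\cof{\operatorname{cof}(X)}
\def\spn{\operatorname{span}}

\begin{document}

\title[Hypercyclic subspaces and rotated orbits]{Hypercyclic subspaces and rotated orbits in Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Gonz\'alez, Le\'on-Saavedra and Montes-Rodr\'{\i}guez decides which Banach space operators satisfying the Hypercyclicity Criterion have a closed infinite-dimensional subspace of hypercyclic vectors. We solve this problem for all hypercyclic operators on complex Fr\'echet spaces with a continuous norm. There is no such subspace exactly when $T-\lambda$ is Fredholm for every $|\lambda|\leq 1$ and a single norm, composed with the powers of $T$, defines the topology. An operator of this kind is a surjection with finite-dimensional kernel and dense generalized kernel. We also show that the same condition governs closed subspaces of vectors with dense rotated orbits, whatever the rotations are.
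\end{abstract}

\maketitle

\section{Introduction}

Some of the best known theorems of linear dynamics apply to every operator with a dense orbit, however that orbit was obtained. Throughout the paper $X$ is a complex Fr\'echet space and $\LX$ is the algebra of continuous linear operators on $X$. An operator $T\in\LX$ is hypercyclic if $\{T^nx;\ n\geq 0\}$ is dense for some $x\in X$, and $HC(T)$ is the set of these vectors. For background, and in particular for the Hypercyclicity Criterion, see \cite{BM}, \cite{GP}.

Let $x\in HC(T)$. Herrero \cite{H} and Bourdon \cite{Bo} observed that $P(T)$ has dense range for every non-zero polynomial $P$, so that $P(T)x\in HC(T)$. The vector $x$ is also hypercyclic for the powers of $T$, by Ansari \cite{A}, and for its rotations, by Le\'on-Saavedra and M\"uller \cite{LM}. Bayart and Costakis \cite{BC} showed that the rotated orbit $\{\lambda_nT^nx;\ n\geq1\}$ is dense when the numbers $\lambda_n$, taken in the unit circle $\TT$, have polynomial phases. They also showed that this fails for general sequences. Their positive result has been extended to distal sequences in \cite{LRY}.

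Thus the vectors whose orbit, rotated or not, is dense contain a dense subspace, apart from $0$, as soon as there is one of them. Closed subspaces are another matter. A \emph{hypercyclic subspace} for $T$ is a closed infinite-dimensional subspace contained in $HC(T)\cup\{0\}$.\medskip

{\bf Question.} Which hypercyclic operators have a hypercyclic subspace? More generally, given $(\lambda_n)\in\TT^\NN$, when is there a closed infinite-dimensional subspace in which every non-zero vector has a dense rotated orbit?\medskip

The first examples are due to Bernal-Gonz\'alez and Montes-Rodr\'{\i}guez \cite{BeMo}. Montes-Rodr\'{\i}guez \cite{Mo} then proved that twice the backward shift on $\ell^2$ has no hypercyclic subspace. The central result of the theory was obtained in \cite{LMo} for Hilbert spaces and in \cite{GLM} for Banach spaces: an operator \emph{satisfying the Hypercyclicity Criterion} has a hypercyclic subspace if and only if its essential spectrum meets the closed unit disc.

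This leaves two problems. First, some hypercyclic operators fail the Criterion \cite{DR}, \cite{BM1}. Second, many classical operators live on Fr\'echet spaces. In that setting sufficient conditions were given in \cite{BMP}, \cite{P}, \cite{Me1}. Menet found a criterion for non-existence, and he obtained characterizations for weighted shifts on a large class of K\"othe spaces \cite{Me1} and for operators satisfying the Frequent Hypercyclicity Criterion \cite{Me2}. To our knowledge, no general characterization has been found.

Let us see why the essential spectrum cannot be the whole answer. The derivation $D$ is hypercyclic both on $H(\CC)$ and on $C^\infty[0,1]$. On both spaces $D-\lambda$ is onto, with a one-dimensional kernel, for every $\lambda\in\CC$. Shkarin \cite{S} proved that $D$ has a hypercyclic subspace in $H(\CC)$, whereas we shall see that it has none in $C^\infty[0,1]$. The difference is that the supremum norms of the successive derivatives define the topology of $C^\infty[0,1]$, while no norm does the same for $H(\CC)$. Our main result says that this is the only new phenomenon.

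From now on, seminorms and norms on $X$ are always continuous, and $\cof$ is the family of closed finite-codimensional subspaces of $X$.

\begin{definition}
Let $T\in\LX$. A norm $p$ is \emph{generating} for $T$ if the seminorms $p\circ T^n$, $n\geq0$, define the topology of $X$. The operator $T$ is \emph{essentially expansive} if there is a seminorm $p$ with the following property: for every seminorm $q$, there exist $n\geq0$ and $E\in\cof$ such that
$$q(y)\leq p(T^ny)\quad\textrm{for all }y\in E.$$
\end{definition}

\begin{theorem}\label{main}
Let $X$ be a complex Fr\'echet space with a continuous norm and let $T\in\LX$ be hypercyclic. The following are equivalent.
\begin{itemize}
\item[(i)] $T$ has a hypercyclic subspace.
\item[(ii)] Every $x\in HC(T)$ belongs to a hypercyclic subspace.
\item[(iii)] There exist a closed infinite-dimensional subspace $M$ and an increasing sequence $(n_k)$ such that $T^{n_k}y\to0$ for every $y\in M$.
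\item[(iv)] $T$ is not essentially expansive.
\item[(v)] Either $T-\lambda$ is not Fredholm for some $|\lambda|\leq1$, or $T$ has no generating norm.
\end{itemize}
\end{theorem}

Condition (iii) was known to be sufficient when $T$ satisfies the Hypercyclicity Criterion along the same sequence $(n_k)$, see \cite{Mo}, \cite{BMP}, \cite{P}. The implication (i)$\implies$(iv) is essentially Menet's non-existence criterion. The main point is its converse. Spaces without a continuous norm are discussed in Section \ref{secrem}.

The norm of a Banach space is generating for every operator. Hence the hypothesis of the theorem of \cite{GLM} can be dropped.

\begin{corollary}
A hypercyclic operator on a complex Banach space has a hypercyclic subspace if and only if its essential spectrum meets the closed unit disc.
\end{corollary}

Theorem \ref{main} also shows that the example of Montes-Rodr\'{\i}guez is typical: only operators which resemble a backward shift of finite multiplicity can fail to have a hypercyclic subspace.

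\begin{theorem}\label{structure}
Let $X$ be a complex Fr\'echet space with a continuous norm and let $T\in\LX$ be a hypercyclic operator without hypercyclic subspaces. Then $T$ is onto, $\ker T$ is finite-dimensional and $\bigcup_{n\geq1}\ker T^n$ is dense in $X$.
\end{theorem}

In particular, every injective hypercyclic operator on such a space has a hypercyclic subspace, and so does every hypercyclic operator which fails the Hypercyclicity Criterion. This is proved in Section 3.

\medskip

In Section 4 we come back to rotated orbits. For a set $\KK$ of complex sequences, let
$$HC_\KK(T)=\big\{x\in X;\ \overline{\{\lambda_nT^nx;\ n\geq1\}}=X\textrm{ for every }(\lambda_n)\in\KK\big\}.$$
Sets of sequences carry the product topology. We allow the weight $0$, so that subsequences of the orbit are covered as well.

\begin{theorem}\label{mainrot}
Let $X$ be a complex Fr\'echet space with a continuous norm, let $T\in\LX$, let $\KK\subset(\TT\cup\{0\})^\NN$ be nonempty and $\sigma$-compact, and let $x\in HC_\KK(T)$. The following are equivalent.
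\begin{itemize}
\item[(i)] $T$ has a hypercyclic subspace.
\item[(ii)] $HC_\KK(T)\cup\{0\}$ contains a closed infinite-dimensional subspace.
\item[(iii)] $HC_\KK(T)\cup\{0\}$ contains a closed infinite-dimensional subspace which contains $x$.
\end{itemize}
\end{theorem}

So the rotations decide whether there is one vector with dense rotated orbits, but they play no part in the passage from one vector to a closed subspace. Finally, Section 5 applies Theorem \ref{main} to weighted shifts and to differential operators.

\section{Proof of the main result and a dichotomy for the powers of an operator}

\subsection{The strategy}
In this section $X$ need not have a continuous norm, unless we say so. We call \emph{regular} a closed infinite-dimensional subspace on which some seminorm of $X$ is a norm. When $X$ has a continuous norm, all closed infinite-dimensional subspaces are regular. An increasing sequence of seminorms $(p_j)$ is \emph{fundamental} if it defines the topology of $X$. For $T\in\LX$, a seminorm $p$ and $N\geq0$, we set
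$$p^{(N)}(y)=\max_{0\leq n\leq N}p(T^ny).$$
We shall often use that $\cof$ is stable under finite intersections and under inverse images by operators.

We need three notions.
\begin{itemize}
\item An operator $A$ from $X$ into a Fr\'echet space $Y$ is \emph{essentially bounded below} if, for every seminorm $p$ on $X$, there exist a continuous seminorm $q$ on $Y$ and $E\in\cof$ such that $p\leq q\circ A$ on $E$.
\item A seminorm $p$ is \emph{essentially generating} for $T$ if, for every seminorm $q$, there exist $C>0$, $N\geq0$ and $E\in\cof$ such that $q\leq Cp^{(N)}$ on $E$.
\item An \emph{equicontinuous chain} for $T$ is a decreasing sequence $(M_n)_{n\geq0}$ of regular subspaces such that, for every seminorm $p$, there is a seminorm $q$ with
\begin{equation}\label{chain}
p(T^ny)\leq q(y)\quad\textrm{for all }n\geq0\textrm{ and all }y\in M_n.
\end{equation}
\end{itemize}
Chains of this kind, along a sequence for which the Hypercyclicity Criterion holds, were used by Le\'on-Saavedra and M\"uller \cite{LM2} and by Menet \cite{Me1}. We shall obtain one along the sequence of all integers. This rests on the following dichotomy, in which hypercyclicity plays no role.

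\begin{theorem}\label{dichotomy}
Let $T\in\LX$. The following are equivalent.
\begin{itemize}
\item[(a)] $T$ is essentially expansive.
\item[(b)] $T$ has an essentially generating seminorm, and $T-\lambda$ is essentially bounded below for every $|\lambda|\leq1$.
\item[(c)] $T$ has no equicontinuous chain.
\end{itemize}
\end{theorem}

Each side of the dichotomy has a dynamical consequence.

\begin{theorem}\label{construction}
Let $T\in\LX$ be a hypercyclic operator with an equicontinuous chain. Let $\KK$ be a nonempty $\sigma$-compact set of sequences bounded by $1$ and let $x\in HC_\KK(T)$. Then $x$ belongs to a regular subspace $M\subset HC_\KK(T)\cup\{0\}$. If $x\in HC(T)$, one may also require that $T^{n_k}\to0$ pointwise on $M$ for some increasing sequence $(n_k)$.
\end{theorem}

\begin{proposition}\label{divergence}
Let $T\in\LX$ be essentially expansive. There is a seminorm $p$ such that every regular subspace contains a vector $y$ with $p(T^ny)\to\infty$.
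\end{proposition}

The last ingredient removes the word ``essentially'' from (b).

\begin{proposition}\label{closedrange}
Assume that $X$ has a continuous norm. An operator from $X$ into a Fr\'echet space is essentially bounded below if and only if it has finite-dimensional kernel and closed range.
\end{proposition}

We first deduce Theorem \ref{main} from these statements. Clearly (ii) implies (i). A vector $y$ with $p(T^ny)\to\infty$ is non-zero, it is not hypercyclic, and no subsequence of its orbit tends to $0$. By Proposition \ref{divergence}, each of (i) and (iii) therefore implies (iv). If (iv) holds, Theorem \ref{dichotomy} provides an equicontinuous chain. Theorem \ref{construction}, with $\KK$ reduced to the constant sequence $1$, then gives (ii) and (iii).

To compare (iv) and (v), we show that (b) is the negation of (v). Since $T-\lambda$ has dense range, Proposition \ref{closedrange} says that it is essentially bounded below exactly when it is Fredholm. A generating norm is essentially generating. Conversely, let $p$ be essentially generating. After enlarging $p$, we may assume that it is a norm. Let $X_p$ be the completion of $(X,p)$. The map $y\mapsto(T^ny)_{n\geq0}$ from $X$ into the countable product of copies of $X_p$ is injective and essentially bounded below. By Proposition \ref{closedrange} and the open mapping theorem, it is an isomorphism onto its range. This means that $p$ is generating.

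\subsection{Preparatory lemmas}
We begin with Mazur's construction of basic sequences, in the form we need. Fix a fundamental sequence $(p_j)_{j\geq1}$. Given $e_1,\dots,e_k\in X$, there is a subspace $E(e_1,\dots,e_k)\in\cof$ such that
\begin{equation}\label{mazur}
p_j(f)\leq(1+2^{-k})\,p_j(f+e)
\end{equation}
for all $j\leq k$, $f\in F:=\spn(e_1,\dots,e_k)$ and $e\in E(e_1,\dots,e_k)$. Indeed, the unit sphere of $F/(F\cap\ker p_j)$ is compact. So the Hahn-Banach theorem gives finitely many functionals $\phi$, with $|\phi|\leq p_j$, such that $p_j\leq(1+2^{-k})\max_\phi|\phi|$ on $F$. It suffices to intersect the kernels of all these functionals.

A finite or infinite sequence $(e_k)$ will be called \emph{admissible} if $p_1(e_k)=1$ and $e_{k+1}\in E(e_1,\dots,e_k)$ whenever these terms are defined.

\begin{lemma}\label{basic}
Admissible sequences are linearly independent. If $(e_k)_{k\geq1}$ is admissible and $M$ is its closed linear span, then $p_1$ is a norm on $M$, and every $y\in M$ is the sum of a convergent series $\sum_kc_ke_k$ with
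$$|c_k|\leq6p_1(y)\ \textrm{ for all }k,\qquad p_j(c_ke_k)\leq6p_j(y)\ \textrm{ for }j<k.$$
\end{lemma}
\begin{proof}
Let $y=\sum_ic_ie_i$ be a finite sum and let $y_k=\sum_{i\leq k}c_ie_i$. Since $\prod_{k\geq1}(1+2^{-k})<3$, repeated use of (\ref{mazur}) gives
\begin{equation}\label{partial}
p_j(y_k)\leq3p_j(y)\quad\textrm{for }j\leq k.
\end{equation}
Writing $c_ke_k=y_k-y_{k-1}$, we get the two estimates for finite sums, and hence linear independence. The coefficient functionals thus extend continuously to $M$, and all these inequalities remain true on $M$. If $y\in M$ and $z$ is a finite sum, then (\ref{partial}) yields $p_j(y-y_k)\leq4p_j(y-z)$ for large $k$. Hence $y_k\to y$. Finally, if $p_1(y)=0$, all the coefficients of $y$ vanish.
\end{proof}

The next lemma says that an expansion which happens at some time before $N$ can be recovered at every later time. Its hypothesis is obviously satisfied by essentially expansive operators, and its conclusion implies essential expansivity.

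\begin{lemma}\label{spread}
Let $T\in\LX$ and let $p$ be a seminorm. Assume that, for every seminorm $q$, there exist $N\geq0$ and $E\in\cof$ with $q\leq p^{(N)}$ on $E$. Then there is a seminorm $\tilde p$ such that, for every seminorm $q$ and every sufficiently large $n$, one has $q\leq\tilde p\circ T^n$ on some element of $\cof$.
\end{lemma}
\begin{proof}
Choose $N_0$ and $E_0\in\cof$ such that $2p\leq p^{(N_0)}$ on $E_0$, and put $\tilde p=p^{(N_0)}$. Observe that if $z\in E_0$ and $p(z)>0$, then $p(T^iz)\geq p(z)$ for some $1\leq i\leq N_0$.

Let $q$ be a seminorm, let $N$ and $E$ be given by the hypothesis, and let $n\geq N$. Take $y\in E\cap\bigcap_{m\leq n}T^{-m}(E_0)$ with $q(y)>0$. There is a largest $m\in[0,n]$ such that $p(T^my)\geq q(y)$. The observation, applied to $z=T^my$, gives $1\leq i\leq N_0$ with $p(T^{m+i}y)\geq q(y)$. By maximality, $n<m+i\leq n+N_0$. Hence $\tilde p(T^ny)\geq q(y)$.
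\end{proof}

\begin{proof}[Proof of Proposition \ref{closedrange}]
Let $A:X\to Y$ have finite-dimensional kernel and closed range. Then $A$ is an isomorphism from a closed complement of its kernel onto its range, so it is essentially bounded below.

Conversely, let $A$ be essentially bounded below. Applying the definition to a norm, we find $E\in\cof$ with $E\cap\ker A=\{0\}$. Thus $\ker A$ is finite-dimensional. Let $W=A^*(Y^*)$. For a seminorm $p$, write $B_p$ for the weak$^*$ compact set of functionals $f$ with $|f|\leq p$. Choose $q$ and $E\in\cof$ with $p\leq q\circ A$ on $E$. If $f\in B_p$, the Hahn-Banach theorem gives $g\in B_q$ such that $f=g\circ A$ on $E$. Consequently
$$W\cap B_p=\big(A^*(B_q)+(E^\perp\cap W)\big)\cap B_p.$$
The sum of a weak$^*$ compact set and a finite-dimensional subspace is weak$^*$ closed, so $W\cap B_p$ is weak$^*$ closed for every $p$. By the Krein-\v Smulian theorem, $W$ is weak$^*$ closed. By the closed range theorem, $A(X)$ is closed. Both theorems hold in Fr\'echet spaces, see \cite[IV.6.4 and IV.7.7]{Sch}.
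\end{proof}

\subsection{Proof of Theorem \ref{dichotomy}}\

\smallskip\noindent\emph{(a) implies (c).} Suppose that $(M_n)$ is an equicontinuous chain and let $\rho$ be a seminorm which is a norm on $M_0$. Let $p$ be any seminorm and let $q$ be given by (\ref{chain}). For all $n\geq0$ and $E\in\cof$, a non-zero vector $y\in M_n\cap E$ satisfies $p(T^ny)<q(y)+\rho(y)$. Hence $T$ is not essentially expansive.

\smallskip\noindent\emph{(c) implies (b).} We assume that (b) fails and we build a chain. There are two cases.

\emph{Case 1: $T$ has no essentially generating seminorm.} By induction, we can then choose a fundamental sequence $(p_j)_{j\geq0}$ such that no inequality $p_{j+1}\leq Cp_j^{(N)}$ holds on an element of $\cof$. By homogeneity, for all $j,N\geq0$, $\delta>0$ and $E\in\cof$, there exists $y\in E$ with
\begin{equation}\label{gap}
p_j^{(N)}(y)<\delta\quad\textrm{and}\quad p_{j+1}(y)>1/\delta.
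\end{equation}
These vectors depend on $j$, and we need one vector for many values of $j$. We claim that, for every $k\geq1$ and every $E\in\cof$, there exists $u\in E$ such that
\begin{equation}\label{gain}
p_j^{(k)}(u)<2^{-k}p_{j+1}(u)\quad\textrm{for }j=0,\dots,k.
\end{equation}
Suppose that $s\in E$ satisfies these inequalities for all $j<l$; for $l=0$, take $s=0$. Choose $y\in E$ as in (\ref{gap}), with $j=l$ and $N=k$. For $j<l$, both $p_j^{(k)}$ and $p_{j+1}$ are dominated by $p_l^{(k)}$. So if $\delta$ is small, $s+y$ still satisfies the strict inequalities of index $j<l$. Moreover, for small $\delta$,
$$p_l^{(k)}(s+y)\leq p_l^{(k)}(s)+\delta<2^{-k}\big(1/\delta-p_{l+1}(s)\big)\leq2^{-k}p_{l+1}(s+y).$$
The claim follows by induction on $l$.

The case $j=0$ of (\ref{gain}) shows that $p_1(u)>0$. We can thus choose a sequence $(u_k)_{k\geq1}$, admissible for $(p_j)_{j\geq1}$, such that $u_k$ satisfies (\ref{gain}) for each $k$. Let
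\begin{equation}\label{tails}
M_n=\overline{\spn}\,(u_k;\ k>n),\qquad n\geq0.
\end{equation}
These subspaces are regular by Lemma \ref{basic}. If $n>j$ and $y=\sum_{k>n}c_ku_k$ is a finite sum, the same lemma gives
$$p_j(T^ny)\leq\sum_{k>n}2^{-k}p_{j+1}(c_ku_k)\leq6p_{j+1}(y).$$
This extends to $M_n$ by density. Hence (\ref{chain}) holds for $p=p_j$ with $q=6p_{j+1}+p_j^{(j)}$.

\emph{Case 2: $T-\lambda$ is not essentially bounded below for some $|\lambda|\leq1$.} There is a seminorm $p_1$ such that, for every seminorm $q$ and every $E\in\cof$, some $u\in E$ satisfies $q((T-\lambda)u)<p_1(u)$. Take a fundamental sequence $(p_j)_{j\geq1}$ starting with $p_1$, and an admissible sequence $(u_k)$ with
$$p_k^{(k)}\big((T-\lambda)u_k\big)\leq2^{-k}/k.$$
Since $T^n-\lambda^n=\sum_{i<n}\lambda^{n-1-i}T^i(T-\lambda)$, we have $p_j(T^nu_k-\lambda^nu_k)\leq2^{-k}$ for $j,n\leq k$. Define $M_n$ by (\ref{tails}). If $n\geq j$ and $y=\sum_{k>n}c_ku_k$ is a finite sum, then
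$$p_j(T^ny)\leq p_j(\lambda^ny)+\sum_{k>n}2^{-k}|c_k|\leq7p_j(y).$$
Hence (\ref{chain}) holds for $p=p_j$ with $q=7p_j^{(j)}$.

\smallskip\noindent\emph{(b) implies (a).} Let $p$ be essentially generating and suppose that $T$ is not essentially expansive. We look for $|\lambda|\leq1$ such that $T-\lambda$ is not essentially bounded below. The idea is to build, from vectors with long bounded pieces of orbit, a Banach space on which $T$ acts as a contraction.

By Lemma \ref{spread}, there is a seminorm $q_0$ such that no inequality $q_0\leq p^{(N)}$ holds on an element of $\cof$. Direct the set $I=\NN\times\cof$ by letting $N$ increase and $E$ decrease, and let $\UU$ be an ultrafilter on $I$ which contains all the sets $\{i;\ i\geq i_0\}$. Let $Z$ be the vector space of all families $\mathbf y=(y_i)_{i\in I}$ in $X$ such that $\{i;\ y_i\in E\}\in\UU$ for every $E\in\cof$, and
$$\|\mathbf y\|:=\sup_{n\geq0}\ \lim_\UU p(T^ny_i)<\infty.$$
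The map $\mathbf T\mathbf y=(Ty_i)$ sends $Z$ into itself, and $\|\mathbf T\mathbf y\|\leq\|\mathbf y\|$.

The seminorm $\|\cdot\|$ does not vanish identically. Indeed, choose $C_0$, $N_0$ and $E_0\in\cof$ with $q_0\leq C_0p^{(N_0)}$ on $E_0$. For $i=(N,E)$, choose $y_i\in E\cap E_0$ such that $p^{(N)}(y_i)<q_0(y_i)=1$. Then $\mathbf y\in Z$ and $1/C_0\leq\|\mathbf y\|\leq1$.

After dividing by the kernel of $\|\cdot\|$ and completing, we get a contraction on a non-zero complex Banach space. A boundary point $\lambda$ of its spectrum is an approximate eigenvalue, and $|\lambda|\leq1$. Thus, for each $\veps>0$, there is $\mathbf z\in Z$ with $\|\mathbf z\|>1$ and $\|(\mathbf T-\lambda)\mathbf z\|<\veps$. Replacing $\mathbf z$ by a suitable $\mathbf T^m\mathbf z$, we may assume that $\lim_\UU p(z_i)>1$.

Now let $q$ be a seminorm and let $E\in\cof$. Choose $C$, $N$ and $E_1\in\cof$ with $q\leq Cp^{(N)}$ on $E_1$, and take $\mathbf z$ as above for $\veps=1/C$. For all $i$ in some element of $\UU$, we have
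$$z_i\in E,\quad(T-\lambda)z_i\in E_1,\quad p(z_i)>1,\quad p^{(N)}\big((T-\lambda)z_i\big)<1/C.$$
For such an $i$, $q((T-\lambda)z_i)<1<p(z_i)$. Since $q$ and $E$ are arbitrary, $T-\lambda$ is not essentially bounded below. \qed

\subsection{Proof of Theorem \ref{construction}}
In the usual constructions, the Hypercyclicity Criterion serves to move one basis vector to a target while the others go to $0$. We avoid this by taking all the basis vectors in the subspace
$$D=\{P(T)x;\ P\in\CC[t]\}$$
of Herrero and Bourdon. The times needed for their linear combinations are then bounded by a compactness argument, similar to that of \cite[Lemma 4.4]{BC}. We have no control on these times, but the chain works for all of them.

The subspace $D$ is dense. If $P\neq0$, then $P(T)$ has dense range and $\lambda_nT^nP(T)x=P(T)(\lambda_nT^nx)$. Hence $D\setminus\{0\}\subset HC_\KK(T)$. Note also that $D\cap E$ is dense in $E$ for every $E\in\cof$. Indeed, $E$ has a finite-dimensional complement contained in $D$, and the associated projection onto $E$ maps $D$ into $D\cap E$.

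Let $(M_n)$ be the chain. Choose a fundamental sequence $(p_j)_{j\geq1}$ such that $p_1$ is a norm on $M_0$ and $p_1(x)=1$. Let $(v_l)$ be a dense sequence in $X$, and write $\KK$ as an increasing union of compact sets $\KK_k$. We construct an admissible sequence $(e_k)\subset D$ and an increasing sequence of integers $(N_k)$, starting from $e_1=x$.

Assume that $e_1,\dots,e_k$ have been chosen. The set
$$L_k=\Big\{\sum_{i\leq k}c_ie_i;\ \ 1/k\leq\max_i|c_i|\leq k\Big\}$$
is a compact subset of $D\setminus\{0\}$. For every $(\lambda_n)\in\KK_k$, $z\in L_k$ and $l\leq k$, there exists $n\geq1$ with
\begin{equation}\label{hit}
p_k(\lambda_nT^nz-v_l)<1/k.
\end{equation}
For fixed $n$ and $l$, this is an open condition on $\KK_k\times L_k$. So there is an integer $N_k$, larger than the previous ones, such that $n$ can always be found in $[1,N_k]$. Pick
$$u_{k+1}\in M_{N_k}\cap E(e_1,\dots,e_k)\quad\textrm{with }p_1(u_{k+1})=1.$$
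By density, there is $e_{k+1}\in D\cap E(e_1,\dots,e_k)$ with $p_1(e_{k+1})=1$ and
\begin{equation}\label{close}
p_{k+1}^{(N_k)}(e_{k+1}-u_{k+1})\leq2^{-k-1}.
\end{equation}
This completes the induction. By Lemma \ref{basic}, the closed linear span $M$ of $(e_k)$ is regular, and it contains $x$.

Let $y=\sum_ic_ie_i\in M$, let $y_k=\sum_{i\leq k}c_ie_i$ and let $r_k=y-y_k$. We claim that
\begin{equation}\label{tail}
p_j^{(N_k)}(r_k)\xrightarrow{k\to\infty}0\quad\textrm{for every }j.
\end{equation}
Since $|c_i|\leq6p_1(y)$, it follows from (\ref{close}) that the series $w_k=\sum_{i>k}c_i(e_i-u_i)$ converges and that $p_k^{(N_k)}(w_k)\leq6p_1(y)2^{-k}$. Therefore $r_k-w_k=\sum_{i>k}c_iu_i$ belongs to $M_{N_k}$, and it tends to $0$ as $k\to\infty$. Let $q$ be associated with $p_j$ by (\ref{chain}). As $M_{N_k}\subset M_n$ for $n\leq N_k$, we obtain, for $k\geq j$,
$$p_j^{(N_k)}(r_k)\leq q(r_k-w_k)+6p_1(y)2^{-k}.$$
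This proves (\ref{tail}).

Assume now that $y\neq0$, and fix $(\lambda_n)\in\KK$ and $j,l\geq1$. For all large $k$, we have $y_k\in L_k$ and $(\lambda_n)\in\KK_k$. By (\ref{hit}), there is $n\leq N_k$ with
$$p_j(\lambda_nT^ny-v_l)\leq1/k+p_j^{(N_k)}(r_k).$$
The right-hand side tends to $0$. Hence $y\in HC_\KK(T)$.

Finally, suppose that $x\in HC(T)$. Some subsequence of $(T^n)$ tends to $0$ at $x$, hence at every point of $D$. At step $k$ we may therefore choose $n_k$, larger than the previous ones, such that $p_k(T^{n_k}e_i)\leq k^{-2}$ for $i\leq k$, and then require $N_k\geq n_k$. For $y\in M$ and $k\geq j$, we get
$$p_j(T^{n_k}y)\leq6p_1(y)/k+p_j^{(N_k)}(r_k),$$
which tends to $0$. \qed

\subsection{Orbits tending to infinity}
The following gliding hump argument comes from \cite{LM2} and \cite{Me1}. We include it for completeness.

\begin{proof}[Proof of Proposition \ref{divergence}]
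Let $p$ be the seminorm $\tilde p$ of Lemma \ref{spread}. Let $M$ be a regular subspace and let $(p_k)_{k\geq1}$ be a fundamental sequence such that $p_1$ is a norm on $M$. There are integers $N_1<N_2<\cdots$ and subspaces $E_k\in\cof$ such that
$$p(T^ny)\geq4^kp_k(y)\quad\textrm{for }y\in E_k\textrm{ and }N_k\leq n<N_{k+1}.$$
We define vectors $y_k\in M$ by induction, and we write $s_k=y_1+\dots+y_k$ and $s_0=0$. At step $k$, for each $n<N_{k+1}$, choose a functional $f_n$ with $|f_n|\leq p$ and $f_n(T^ns_{k-1})=p(T^ns_{k-1})$. Then pick $y_k\in M\cap E_k$ with $p_k(y_k)=2^{-k}$ and $f_n(T^ny_k)=0$ for all $n<N_{k+1}$. This ensures that
\begin{equation}\label{monotone}
p(T^ns_k)\geq p(T^ns_{k-1})\quad\textrm{for }n<N_{k+1}.
\end{equation}
The sequence $(s_k)$ converges to some $y\in M$. Let $N_k\leq n<N_{k+1}$. Using (\ref{monotone}) at step $k$ and at all later steps, we find
$$2^k\leq p(T^ny_k)\leq p(T^ns_k)+p(T^ns_{k-1})\leq2p(T^ns_k)\leq2p(T^ny).$$
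Hence $p(T^ny)\to\infty$.
\end{proof}

\subsection{Consequences and remarks}\label{secrem}
Apart from condition (v), the continuous norm was only used to know that subspaces are regular. Now, a closed infinite-dimensional subspace $M$ contains a regular one unless it is isomorphic to $\omega=\CC^\NN$. Indeed, if the kernel of some seminorm has infinite codimension in $M$, then $M$ contains an admissible sequence for a suitable fundamental sequence. Otherwise $M$ is a Fr\'echet space carrying its weak topology, and so it is a copy of $\omega$. Since $\omega$ has no continuous norm, we have proved the following.

\begin{corollary}
A hypercyclic operator on an arbitrary complex Fr\'echet space has a hypercyclic subspace not isomorphic to $\omega$ if and only if it is not essentially expansive.
\end{corollary}

We do not characterize hypercyclic subspaces isomorphic to $\omega$, and they obey different rules. Every operator on $\omega$ is essentially expansive, whereas the backward shift on $\omega$ has a hypercyclic subspace \cite{BeCo}. See \cite{Me3} for more on this case.

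A direct sum $T_1\oplus T_2$ has a generating norm if and only if both summands have one, and the same is true of the Fredholm property. Condition (v) thus gives a permanence result.

\begin{corollary}
Let $T_1,T_2$ act on complex Fr\'echet spaces with continuous norms and assume that $T_1\oplus T_2$ is hypercyclic. Then $T_1\oplus T_2$ has a hypercyclic subspace if and only if $T_1$ or $T_2$ has one.
\end{corollary}

\section{Operators without hypercyclic subspaces}

The generating norm of Theorem \ref{main} allows us to view a right inverse of $T$ as a Banach space operator. This is the idea behind the proof of Theorem \ref{structure}.

\begin{proof}[Proof of Theorem \ref{structure}]
By Theorem \ref{main}, $T$ is Fredholm and essentially expansive, and it has a generating norm. Having dense range, $T$ is onto, and it has a right inverse $R\in\LX$. Let $K=\bigcup_{m\geq1}\ker T^m$. We have $R(K)\subset K$ and
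\begin{equation}\label{modK}
R^mT^my-y\in K\quad\textrm{for all }y\in X\textrm{ and }m\geq1.
\end{equation}
Suppose that a non-zero functional $f\in X^*$ vanishes on $K$.

Choose a generating norm $p$ which dominates both $|f|$ and the seminorm in the definition of essential expansivity. There exist $C\geq1$ and $N$ with $p\circ R\leq Cp^{(N)}$. Put $\nu=p^{(N)}$. Since $T^iR=T^{i-1}$ for $i\geq1$, we have $\nu\circ R\leq C\nu$. Thus $R$ extends to an operator $\widehat R$ on the completion $X_\nu$ of $(X,\nu)$.

By essential expansivity, $2\nu\leq\nu\circ T^n$ on some $E\in\cof$. Here $n\geq1$, because $\nu$ is a norm. It follows that $\nu(R^nz)\leq\nu(z)/2$ whenever $R^nz\in E$. So $\widehat R^n$ has norm at most $1/2$ on a closed finite-codimensional subspace of $X_\nu$. For $|\mu|>1/2$, the operator $\widehat R^n-\mu$ is bounded below on this subspace, hence semi-Fredholm. It is invertible for large $|\mu|$. By continuity of the index, it is Fredholm for all $|\mu|>1/2$.

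Let $Y$ be the space of functionals in $X_\nu^*$ which vanish on $K$. It is closed, it contains $f$ and it is invariant under $\widehat R^*$. Let $A$ be the restriction of $(\widehat R^*)^n$ to $Y$. We claim that the spectral radius of $A$ is at most $1/2$. Otherwise $A$ has an approximate eigenvalue $\mu$ with $|\mu|>1/2$. As a restriction of a Fredholm operator to a closed subspace, $A-\mu$ has closed range. So $\mu$ is an eigenvalue: $g\circ R^n=\mu g$ for some non-zero $g\in Y$. By (\ref{modK}),
$$g=g\circ R^nT^n=\mu\,g\circ T^n.$$
This is impossible, since $I-\mu T^n$ has dense range. The claim is proved.

Consequently the norm $\veps_m$ of $(\widehat R^*)^mf$ tends to $0$. Using (\ref{modK}) once more, we get
$$|f(y)|=|f(R^mT^my)|\leq\veps_m\,\nu(T^my)\quad\textrm{for all }y\in X.$$
If $y\in HC(T)$, the sequence $(\nu(T^my))$ has a bounded subsequence, so $f(y)=0$. As $HC(T)$ is dense, $f=0$, a contradiction. Hence $K$ is dense.
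\end{proof}

\begin{corollary}\label{classes}
Let $X$ be a complex Fr\'echet space with a continuous norm and let $T\in\LX$ be hypercyclic. Then $T$ has a hypercyclic subspace in each of the following cases.
\begin{itemize}
\item[(i)] $T$ is injective, or $T$ is not onto.
\item[(ii)] $T$ does not satisfy the Hypercyclicity Criterion.
\item[(iii)] $T=T_1$ for some $C_0$-semigroup $(T_t)_{t\geq0}$ on $X$.
\end{itemize}
\end{corollary}
\begin{proof}
Suppose that $T$ has no hypercyclic subspace. Theorem \ref{structure} excludes (i) at once. It also shows that the vectors with a bounded orbit are dense. A hypercyclic operator with this property satisfies the Criterion, see \cite{Gr} or \cite{GP}, which excludes (ii). In case (iii), the non-zero finite-dimensional space $F=\ker T_1$ is invariant under the semigroup. For large $m$, the restriction of $T_{1/m}$ to $F$ is close to the identity, hence invertible. But its $m$-th power is $0$.
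\end{proof}

By \cite{CMP}, the operator $T_1$ of a hypercyclic $C_0$-semigroup has the same hypercyclic vectors as the semigroup. So every hypercyclic $C_0$-semigroup on such a space has a hypercyclic subspace.

\section{Rotations of hypercyclic subspaces}

We use the theorem of Le\'on-Saavedra and M\"uller \cite{LM}, \cite[Chapter 3]{BM} in the following form: if $\{\mu T^nx;\ \mu\in\TT,\ n\geq1\}$ is dense, then $x\in HC(T)$.

\begin{proof}[Proof of Theorem \ref{mainrot}]
By the result just quoted, $HC_\KK(T)\subset HC(T)$. Hence $T$ is hypercyclic and (ii) implies (i). Clearly (iii) implies (ii). If (i) holds, then $T$ has an equicontinuous chain by Theorems \ref{main} and \ref{dichotomy}, and Theorem \ref{construction} gives (iii).
\end{proof}

For polynomial phases, \cite[Theorem 1.1]{BC} shows that any hypercyclic subspace will do. In general the subspace must be adapted to the rotations, since every vector has a rotated orbit which is not dense \cite[Section 1]{BC}. Here are two situations where Theorem \ref{mainrot} applies to sequences far from polynomial ones.

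First, let $T$ satisfy the Hypercyclicity Criterion. For each $(\lambda_n)\in\TT^\NN$, the vectors with a dense rotated orbit form a residual set \cite[Remark 4.2]{BC}. So if $T$ has a hypercyclic subspace, then one closed infinite-dimensional subspace works for any prescribed countable family of unimodular sequences.

Second, the almost everywhere statement of \cite{BC} can be made uniform on a closed subspace, with no criterion at all. The next corollary applies for instance to $f(n)=2^n$.

\begin{corollary}
Let $T$ be an operator on a complex Banach space which has a hypercyclic subspace, and let $x\in HC(T)$. Let $(f(n))$ be a real sequence with $\inf_{n\neq m}|f(n)-f(m)|>0$. There exist a closed infinite-dimensional subspace $M$ containing $x$ and a set $A\subset\RR$ of full measure such that
$$\{e^{2\pi if(n)\theta}T^ny;\ n\geq1\}$$
is dense for every $\theta\in A$ and every $y\in M\setminus\{0\}$.
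\end{corollary}
\begin{proof}
By \cite[Proposition 5.2]{BC}, the set above is dense for $y=x$ and for all $\theta$ in a set of full measure. This set contains a $\sigma$-compact set $A$ of full measure. Apply Theorem \ref{mainrot} to $\KK=\{(e^{2\pi if(n)\theta})_n;\ \theta\in A\}$.
\end{proof}

Theorem \ref{construction} also allows weights of modulus less than $1$. This settles the existence of common hypercyclic subspaces for compact families of multiples. Sufficient conditions for such families can be found in \cite{BeMe}.

\begin{corollary}
Let $X$ be a complex Fr\'echet space with a continuous norm and let $T\in\LX$. Let $\Lambda\subset\CC\setminus\{0\}$ be compact and let $\mu_0$ be a point of $\Lambda$ of maximal modulus. The operators $\mu T$, $\mu\in\Lambda$, have a common hypercyclic subspace if and only if they have a common hypercyclic vector and $\mu_0T$ is not essentially expansive.
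\end{corollary}
\begin{proof}
Necessity follows from Theorem \ref{main}. For sufficiency, apply Theorems \ref{dichotomy} and \ref{construction} to $\mu_0T$, with $\KK=\{((\mu/\mu_0)^n)_n;\ \mu\in\Lambda\}$.
\end{proof}

\section{Weighted shifts and differential operators}

Let $(a_{j,k})_{j\geq1,k\geq0}$ be a matrix with $0<a_{j,k}\leq a_{j+1,k}$. Let $X$ be the associated K\"othe space of order $r\in[1,\infty)$, whose norms are $p_j(y)=\|(a_{j,k}y_k)_k\|_{\ell^r}$, or the space defined in the same way from $c_0$. Denote by $(e_k)_{k\geq0}$ the canonical basis. For a sequence $w$ of non-zero weights, the shift $B_w$ is given by $B_we_0=0$ and $B_we_k=w_ke_{k-1}$. Menet \cite{Me1} characterized the shifts with a hypercyclic subspace under an additional assumption on the matrix. No such assumption is needed.

\begin{proposition}
Assume that $B_w$ is continuous and hypercyclic on $X$. Then $B_w$ has a hypercyclic subspace if and only if, for every $j\geq1$, there exists $m\geq1$ such that
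$$\sup_{n\geq0}\ \liminf_{k\to\infty}\ \frac{|w_{k+1}\cdots w_{k+n}|\,a_{j,k}}{a_{m,k+n}}<\infty.$$
\end{proposition}
\begin{proof}
Fix $j,m,n$. The ratio in the statement is $\rho_k=p_j(B_w^ne_{k+n})/p_m(e_{k+n})$. If $\liminf_k\rho_k>C$, then $Cp_m\leq p_j\circ B_w^n$ on the closed span of all but finitely many basis vectors. If $\liminf_k\rho_k<C$, then $p_j(B_w^ny)<Cp_m(y)$ for every non-zero $y$ in the span of the vectors $e_{k+n}$ with $\rho_k<C$. This span is infinite-dimensional, so it meets every element of $\cof$ outside $0$. Therefore $B_w$ is essentially expansive if and only if, for some $j$, the supremum is infinite for every $m$. We conclude by Theorem \ref{main}.
\end{proof}

Bilateral weighted shifts with non-zero weights are injective. By Corollary \ref{classes}, on a Fr\'echet sequence space with a continuous norm they have a hypercyclic subspace whenever they are hypercyclic.

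We end with the two differential operators of the introduction. Each of them belongs to a family covered by condition (v).

\begin{example}
Let $\Omega\subset\CC^d$ be a domain and let $T$ be a linear differential operator of finite order, with holomorphic coefficients, acting on $H(\Omega)$. If $T$ is hypercyclic, then it has a hypercyclic subspace.
\end{example}
\begin{proof}
A norm $p$ on $H(\Omega)$ is dominated by a multiple of the supremum over some compact set. Let $L\subset\Omega$ be a compact neighbourhood of this set. By Cauchy's estimates, each $p\circ T^n$ is dominated by a multiple of the supremum over $L$. If $p$ were generating, $H(\Omega)$ would be normable, which is false by Montel's theorem.
\end{proof}

For $\Omega=\CC$ and constant coefficients, this contains the theorems of Shkarin \cite{S} on $D$ and of Menet \cite{Me1} on polynomials in $D$.

\begin{example}
Let $P$ be a non-constant polynomial. On $C^\infty[0,1]$, the operator $P(D)$ is hypercyclic but has no hypercyclic subspace.
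\end{example}
\begin{proof}
The operator $P(D)$ is hypercyclic on $H(\CC)$ by the Godefroy-Shapiro theorem \cite{GP}, and entire functions are dense in $C^\infty[0,1]$. Hence it is hypercyclic on $C^\infty[0,1]$. Let $m=\deg P$. For every $\lambda$, the operator $P(D)-\lambda$ is onto and its kernel has dimension $m$. Every polynomial $Q$ is a finite sum $\sum_nQ_nP^n$ with $\deg Q_n<m$. So each derivative of $y$ is a linear combination of the functions $D^iP(D)^ny$ with $i<m$. This shows that $p(y)=\max_{i<m}\|y^{(i)}\|_\infty$ is a generating norm. Thus condition (v) of Theorem \ref{main} fails.
\end{proof}

\end{document}
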